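\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{{\rm E}}
\newcommand{\T}{{\sf T}}
\newcommand{\PP}{\mathbf P}
\newcommand{\GG}{\mathbf G}
\newcommand{\sB}{\mathsf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal kernel clustering of large dimensional data}
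\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well $n$ samples of a $k$-class Gaussian mixture in $\RR^p$ can be clustered when $n$ and $p$ are proportional and the classes differ in both their means and their covariances, which are small perturbations of the identity with unknown orientation. We prove that the posterior law of the labels is, to leading order, a function of the norms of the data and of a linear and a quadratic kernel matrix. This gives a formula for the mutual information and a lower bound on the error of every algorithm. A kernel method attains the bound once an arbitrarily small fraction of the labels is revealed. For two balanced classes no label is needed and the optimal error is approached in polynomial time. When the two covariances have equal traces, clustering better than chance is possible if and only if, in the limit,
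$\frac1{16}\|\mu_1-\mu_2\|^4+\frac1{32p}\|C_1-C_2\|_F^4>\frac pn$,
and spectral clustering with an explicit quadratic kernel reaches this threshold.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kernel spectral clustering sorts vectors $x_1,\ldots,x_n\in\RR^p$ into groups by reading the dominant eigenvectors of a matrix of pairwise affinities. Couillet and Benaych-Georges \cite{CB16} analysed it for a mixture of laws $\cN(\mu_a,C_a)$, $1\le a\le k$, with $n$ and $p$ of the same order. They showed that a kernel $f(\|x_i-x_j\|^2/p)$ perceives the classes through three objects: the centred means $M$, the vector $t$ of centred and rescaled traces of the $C_a$, and the matrix $T$ of normalized inner products of the centred $C_a$. The function $f$ sets the weights of the three. This raises two questions. Which kernel is best? And does any kernel extract all the information that the data contain?

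Later work improved the kernels. Those of \cite{TKC18,KC23,LC19} amplify the quadratic term and separate classes with $\tr(C_a-C_b)^2$ of order $\sqrt p$ instead of $p$. This line of work rests on the spectral theory of \cite{CS13,FM19}; see also \cite{LCM21}. It describes given matrices and does not bound what other methods can do. A classifier that knows the covariances needs only $\tr(C_a-C_b)^2\gg1$, which leaves a wide gap. Sharp limits valid for all methods are known when every $C_a$ is the identity \cite{LBB16,Mi17,BMV18,LM19}, and kernels are compared with these limits in \cite{VG20}. A common unknown covariance is studied in \cite{DDW21}. We know of no earlier sharp threshold or error formula in this regime for classes whose covariances differ in shape.

\medskip

The present article answers both questions for mixtures whose covariances are close to the identity in operator norm. Even if the algorithm is told everything about the mixture except its orientation in $\RR^p$, the best achievable error depends only on the limits of $M^\T M$, $t$ and $\sqrt p\,T$. A quadratic kernel is enough to attain it.

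The main obstacle is that the covariance signal is far from small. If the $C_a$ are known, a single sample has a log-likelihood ratio of order $\sqrt p$ between two classes. All but $O(1)$ of it disappears when the orientation is integrated out. The likelihood therefore cannot be expanded before this integration, and the resulting integral over the orthogonal group is not explicit. We control it by a second moment computation, tilted by the kernel statistic so that it is exact at exponential scale.

After this step the problem is compared with a spiked Wishart and a spiked Wigner model that share their labels, for which we use the formula of Reeves \cite{Re20}. The two-class threshold has the same form as that of the contextual block model \cite{DSMM18}, and spectral methods for such multi-view models are studied in \cite{DSMM18,YSL26}. There the views are independent by assumption. Here they are all functions of one data matrix, and we must prove that they behave as if independent and that no further view is useful. Other borrowed ideas are credited where they are used.

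\medskip

{\it Notations:} $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\langle A,B\rangle=\tr A^\T B$. The order on symmetric matrices is $\preceq$, and $e_1,\ldots,e_k$ is the canonical basis of $\RR^k$. We write $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. A term $o_P(1)$ tends to zero in probability.

\section{Motivation and statement of main results}

Consider two equally likely classes with
\[
\mu_1=-\mu_2,\qquad \|\mu_1\|^2=\gamma,\qquad C_{1},C_2=I_p\pm\sqrt\theta\,p^{-1/4}\diag(I_{p/2},-I_{p/2}),
\]
observed in an unknown orthonormal basis. If $\theta>0$, a classifier that knows the basis makes a vanishing proportion of errors. On the other hand $T\to0$, so $\theta$ is absent from the random matrix equivalent of \cite[Theorem~1]{CB16} for every fixed $f$. We shall see that the classes can be partly recovered exactly when $\gamma^2+\theta^2/2>\lim p/n$. For $p=n$, $\gamma=0.8$ and $\theta=1$, neither the difference in means nor the difference in covariances would suffice alone, for any algorithm. Together they suffice, and one eigenvector of a suitable kernel matrix finds the classes.

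Our results are the following.
\begin{enumerate}
\item The posterior law of the labels is within $o(n)$, in relative entropy, of an explicit law built from kernel matrices (Theorem~\ref{th:post}).
\item For every $k$, the mutual information and the optimal error are given by a variational problem over $k\times k$ matrices (Theorem~\ref{th:limit}).
\item A polynomial-time kernel iteration, which uses no label, reaches the least solution of the associated fixed point equation (Theorem~\ref{th:alg}).
\item For two balanced classes, kernel spectral clustering reaches the information-theoretic threshold, and the iteration started from its output reaches the optimal error (Theorems~\ref{th:spec} and \ref{th:two}).
\end{enumerate}

\section{Preliminaries}

Fix $k$ and a probability vector $c=(c_1,\ldots,c_k)^\T$ with positive entries. The labels $y_1,\ldots,y_n$ are independent with law $c$. Given the labels, the $x_i\sim\cN(\mu_{y_i},C_{y_i})$ are independent. Set $X=[x_1,\ldots,x_n]$, $M=[\mu_1,\ldots,\mu_k]$ and $J=[e_{y_1},\ldots,e_{y_n}]^\T$, and write
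\[
C_a=s_a(I_p+\Delta_a),\qquad s_a=\tfrac1p\tr C_a,\qquad \tr\Delta_a=0 .
\]

\begin{assumption}[Growth rate]\label{ass}
As $n\to\infty$, we have $p/n\to c_0\in(0,\infty)$ and, for all $a,b$,
\[
M^\T M\to\Gamma,\qquad \sqrt p\,(s_a-1)\to t_a,\qquad \frac{\tr\Delta_a\Delta_b}{\sqrt p}\to\Theta_{ab},\qquad \eta\triangleq\max_a\|\Delta_a\|\to0 .
\]
\end{assumption}

This assumption is in force throughout. For centred and whitened data, $M$ and $t$ are those of \cite{CB16}, and $\Theta=\lim\sqrt p\,T$. The assumption covers, along subsequences, the Gaussian case of the setting of \cite{LC19}, where $\eta=O(p^{-1/4})$.

A \emph{procedure} is a possibly randomized map from $X$ to labels $\hat y$. Its error is
\[
\err(\hat y)=\EE\min_{\varpi}\tfrac1n\#\{i:\varpi(\hat y_i)\ne y_i\},
\]
where $\varpi$ runs over the permutations of the classes. To express that the orientation is unknown, we use the \emph{rotated model} $\PP$, in which $X$ is replaced by $OX$ for a hidden Haar orthogonal matrix $O$. All results refer to $\PP$.

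\begin{remark}[On the rotated model]
A method based on distances or inner products has the same error under $\PP$ as for the given parameters. Our lower bounds therefore apply to such methods for each individual mixture. For any other method, they apply to the worst rotation of that mixture. The procedures we construct are rotation invariant and depend only on $(c_0,c,\Gamma,t,\Theta)$, so our upper bounds hold for every mixture with these limits.
\end{remark}

Define the centred norms and the quadratic kernel matrix by
\[
\zeta_i\triangleq\frac{\|x_i\|^2-p}{\sqrt{2p}},\qquad
K_{ij}\triangleq\frac{(x_i^\T x_j)^2-\|x_i\|^2\|x_j\|^2/p}{\sqrt2\,p}\quad(i\ne j),\qquad K_{ii}\triangleq0 .
\]
For a labelling $\sigma$ and a matrix $V\in\RR^{p\times k}$ with orthonormal columns, let
\begin{equation}\label{eq:H}
\cH(\sigma,V)\triangleq\sum_i\Big[x_i^\T V\Gamma^{\frac12}e_{\sigma_i}-\frac{\Gamma_{\sigma_i\sigma_i}}2+\frac{t_{\sigma_i}\zeta_i}{\sqrt2}-\frac{t_{\sigma_i}^2}4\Big]
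+\sum_{j<i}\Big[\frac{\Theta_{\sigma_i\sigma_j}K_{ij}}{\sqrt{2p}}-\frac{\Theta_{\sigma_i\sigma_j}^2}{4p}\Big].
\end{equation}
The \emph{kernel posterior} is the law $\GG(\sigma|X)\propto\prod_ic_{\sigma_i}\int e^{\cH(\sigma,V)}dV$, where $dV$ is the uniform measure.

\begin{theorem}[Kernel equivalent of the posterior]\label{th:post}
As $n\to\infty$,
\[
\EE\,\KL\big(\PP(y\in\cdot\,|X)\,\big\|\,\GG(\cdot\,|X)\big)=o(n).
\]
\end{theorem}

If $J_\sigma$ is the indicator matrix of $\sigma$, the weight of $\sigma$ depends on the data only through $J_\sigma^\T\zeta$, $J_\sigma^\T X^\T XJ_\sigma$ and $J_\sigma^\T KJ_\sigma$. These are the class sums from which graph cut criteria are formed. Neither the spectra of the $\Delta_a$ nor any kernel of higher degree appears.

\section{Main Results}

\subsection{The optimal error}

The answer is expressed through a $k$-dimensional experiment. For $R\succeq0$, draw a label $y\sim c$ and observe $h\sim\cN(Re_y,R)$. The posterior of $y$ is the vector $\pi$ with $\pi_a\propto c_ae^{h_a-R_{aa}/2}$. Denote its law by $\nu_R$, and set
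\[
\cQ(R)\triangleq\EE\,\pi\pi^\T,\qquad \cE(R)\triangleq1-\EE\max_a\pi_a,\qquad \mathcal I(R)\triangleq I(y;h).
\]
Let $D=\diag(c)$. For $0\preceq Q\preceq D$, define
\begin{align*}
\Phi(Q)&\triangleq\frac1{8c_0}\tr(\Theta Q)^2+\frac12\tr\Gamma Q-\frac{c_0}2\log\det(I_k+\Gamma Q/c_0),\\
\cR(Q)&\triangleq\frac12tt^\T+2\nabla\Phi(Q)=\frac12tt^\T+\frac1{2c_0}\Theta Q\Theta+\Gamma(c_0I_k+Q\Gamma)^{-1}Q\Gamma,\\
\mathcal U(Q)&\triangleq\mathcal I(\cR(Q))+\Phi(D)-\Phi(Q)-\langle\nabla\Phi(Q),D-Q\rangle .
\end{align*}
The function $\Phi$ is convex, and the maps $\cR$ and $\cQ$ are continuous and nondecreasing for $\preceq$. Let $\cM$ be the image under $\cR$ of the set of minimizers of $\mathcal U$.

\begin{theorem}[Fundamental limit]\label{th:limit}\leavevmode
\begin{enumerate}
\item[(i)] $\frac1nI(y;X)\to\min_{0\preceq Q\preceq D}\mathcal U(Q)$.
\item[(ii)] The set $\cM$ has a greatest element $R_\star$, and $R_\star$ solves
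\begin{equation}\label{eq:fp}
R=\cR(\cQ(R)).
\end{equation}
\item[(iii)] Every procedure satisfies $\liminf\err(\hat y)\ge\cE(R_\star)$. This remains true if each label is revealed independently with a probability $\varepsilon_n\to0$.
\item[(iv)] If each label is revealed independently with a fixed probability $\varepsilon>0$, a procedure based on the marginals of $\GG$ satisfies $\limsup\err(\hat y)\le\cE(R_\star)$.
\end{enumerate}
\end{theorem}

By a diagonal argument, $\cE(R_\star)$ is thus the exact limit of the optimal error when $\varepsilon_n\to0$ slowly enough. The three terms of $\cR(Q)$ are the contributions of the traces, the shapes and the means. The first is available at once. The other two have to be learned, and they grow with the quality $Q$ of the labels from which they are learned.

\subsection{Efficient clustering}

Since $cc^\T\preceq\cQ(R)$ for all $R$, the iteration $R\mapsto\cR(\cQ(R))$ started at $\cR(cc^\T)$ increases to the least solution $R_{\rm alg}$ of \eqref{eq:fp}.

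\begin{theorem}[Kernel iteration]\label{th:alg}
For every $\delta>0$, there is a polynomial-time procedure that uses no label and satisfies $\limsup\err(\hat y)\le\cE(R_{\rm alg})+\delta$. In particular, if \eqref{eq:fp} has only one solution, the optimal error without labels tends to $\cE(R_\star)$ and is approached in polynomial time.
\end{theorem}

\section{Special cases}\label{sec:two}

Take $k=2$ and $c_1=c_2=\frac12$, and code the labels as $\pm1$. With ${\sf e}=(1,-1)^\T$, assume that
\[
\Gamma=\gamma\,{\sf ee}^\T,\qquad\Theta=\theta\,{\sf ee}^\T,\qquad t=t_0\,{\sf e}.
\]
This is automatic if the mixture is centred and $C_1+C_2=2I_p$. Note that $\|\mu_1-\mu_2\|^2\to4\gamma$ and $\|C_1-C_2\|_F^2/\sqrt p\to4\theta$.

\subsection{The optimal kernel}

Set
\[
\cK\triangleq\frac\alpha p(X^\T X-pI_n)+\frac\beta{\sqrt p}K,\qquad \alpha\triangleq\frac{c_0\gamma}{c_0+\gamma},\qquad\beta\triangleq\frac\theta{\sqrt2},\qquad\varrho(g)\triangleq\frac{\alpha}{1-\alpha g/c_0}.
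\]

\begin{theorem}[Kernel spectral clustering]\label{th:spec}
Assume that $\gamma^2+\theta^2/2>c_0$, and let $g$ be the unique solution in $(0,1)$ of $g(\beta^2+\gamma\varrho(g))=c_0$. Then the largest eigenvalue of $\cK$ is isolated, and its unit eigenvector $\hat u$ satisfies, in probability,
\[
\frac{(y^\T\hat u)^2}n\to q_0\triangleq\frac{1-g^2(\beta^2+\varrho(g)^2)/c_0}{1+\gamma g^2\varrho(g)^2/c_0^2}>0 .
\]
\end{theorem}

\subsection{The optimal error without labels}

Let $\xi\sim\cN(0,1)$ and
\[
r(q)\triangleq\frac{t_0^2}2+\frac{\theta^2q}{2c_0}+\frac{\gamma^2q}{c_0+\gamma q}.
\]
Let $q_\star$ be the largest solution in $[0,1]$ of $q=\EE\tanh\big(r(q)+\sqrt{r(q)}\,\xi\big)$.

\begin{theorem}[Two balanced classes]\label{th:two}
The smallest error of a procedure that uses no label tends to ${\rm P}\big(\xi>\sqrt{r(q_\star)}\big)$. For every $\delta>0$, a polynomial-time procedure comes within $\delta$ of this limit. The limit is less than $\frac12$ if and only if
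\[
t_0\ne0\qquad\text{or}\qquad\gamma^2+\theta^2/2>c_0 .
\]
\end{theorem}

When $t_0=0$, the spectral threshold of $\cK$ is therefore the threshold of all methods, efficient or not.

\section{Concluding Remarks}

\subsection{Practical considerations}
For data of equal norms, the off-diagonal entries of $\cK$ are a quadratic polynomial $f$ in $\|x_i-x_j\|^2/p$, and $f'/f''$ is of order $p^{-1/2}$ at the typical value of the argument. This is the scaling proposed in \cite{TKC18}. Theorems~\ref{th:spec} and \ref{th:two} supply its coefficients and prove that its threshold cannot be lowered. The coefficients require the two numbers $\gamma$ and $\theta$.

\subsection{On the assumptions}
The covariances are assumed close to the identity, or equivalently to a known matrix by which the data are whitened. An arbitrary unknown common covariance is not treated. The condition $\eta\to0$ also has a role: a single direction of large variance in one class can be found by principal component analysis and is informative, although it does not contribute to $\Theta$.

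\subsection{More classes}
Outside the setting of Section~\ref{sec:two}, when $R_{\rm alg}\ne R_\star$, we reach $\cE(R_\star)$ only with the help of a few labels, which break the symmetries between classes, and not in polynomial time. A computational gap is expected for large $k$ even with equal covariances \cite{LBB16}.

\section{Proofs}

\subsection{Preliminary definitions and remarks}

All estimates are uniform in the labels and in the rotation. An event is \emph{overwhelming} if its complement has probability at most $e^{-n^\kappa}$ for some $\kappa>0$. The external results (A1)--(A4) are stated in the appendix.

\begin{lemma}[Quadratic forms]\label{lem:quad}
Let $x\sim\cN(m,\Sigma)$ and $h=b^\T x+\frac12x^\T Bx$, with $B$ symmetric. Assume that $\|m\|,\|b\|,\|B\|_F=O(1)$ and $\|\Sigma-I_p\|+\|B\|\le\delta$. Then, for small $\delta$,
\[
\log\EE e^{h-\EE h}=\tfrac12\|b\|^2+\tfrac14\|B\|_F^2+O(\delta).
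\]
Hence, as $\delta\to0$, any finite family of such centred variables is asymptotically Gaussian, with covariances $b^\T b'+\frac12\langle B,B'\rangle$ and with bounded exponential moments of every fixed order.
\end{lemma}

\begin{proof}
Put $\tilde b=\Sigma^{1/2}(b+Bm)$ and $\tilde B=\Sigma^{1/2}B\Sigma^{1/2}$. The left side equals $\frac12\tilde b^\T(I-\tilde B)^{-1}\tilde b-\frac12\log\det(I-\tilde B)-\frac12\tr\tilde B$, and it suffices to expand. The last claim follows by considering linear combinations.
\end{proof}

Let $\phi(x)=xx^\T-\frac1p\|x\|^2I_p$. Then $K_{ij}=\langle\phi(x_i),\phi(x_j)\rangle/(\sqrt2p)$ for $i\ne j$, and $x^\T Bx=\langle B,\phi(x)\rangle$ for traceless $B$. In class $a$, the mean of $\phi(x)$ is $\bar\phi_a=s_a\Delta_a+\phi(\mu_a)$. For $w\in\RR^n$, set
\[
\sB(w)\triangleq p^{-3/2}\sum_jw_j\phi(x_j).
\]
Let $\cA_m$ be the event that the first $m$ samples satisfy
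\[
\|X\|^2+\|\zeta\|^2\le C_0n,\qquad\|\zeta\|_\infty\le n^{1/4},\qquad\|K\|\le n^{3/4},
\]
where $C_0$ is a large constant. These events decrease with $m$, and we write $\cA=\cA_n$. On $\cA_m$, the Gram matrix of the $\phi(x_j)/p$, $j\le m$, is $I_m+O(n^{-1/4})$ in operator norm. So, if $w,w'$ are supported on $\{1,\ldots,m\}$ and have norm $O(\sqrt n)$,
\begin{equation}\label{eq:B1}
\|\sB(w)\|=O(\|w\|_\infty/\sqrt p),\qquad\langle\sB(w),\sB(w')\rangle=w^\T w'/p+O(n^{-1/4}).
\end{equation}
Let $\cB_m$ be the event that $|p^{-1/2}x_j^\T\Delta_bx_j-\Theta_{y_jb}|\le\delta_n$ for all $j\le m$ and all $b$, where $\delta_n\to0$ slowly. On $\cA_m\cap\cB_m$, if in addition $\|w\|_\infty=o(\sqrt n)$,
\begin{equation}\label{eq:B2}
\langle\sB(w),\bar\phi_b\rangle=\frac1p\sum_jw_j\Theta_{y_jb}+o(1).
\end{equation}

\begin{lemma}[The quadratic kernel]\label{lem:K}
Given the labels, $\cA\cap\cB_n$ is overwhelming. Moreover, write $x_i=\mu_{y_i}+C_{y_i}^{1/2}z_i$, and let $K^0$ be the matrix $K$ computed from $Z=[z_1,\ldots,z_n]$. Then
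\[
\|X-MJ^\T-Z\|=o_P(\sqrt n),\qquad\big\|K-K^0-(2p)^{-1/2}J\Theta J^\T\big\|=o_P(\sqrt n).
\]
\end{lemma}

\begin{proof}
The claims on $X$ follow from the usual bound on the norm of a Gaussian matrix. Those on $\zeta$ and $\cB_n$ follow from (A1), since $x_j^\T\Delta_bx_j$ has mean $\sqrt p(\Theta_{y_jb}+o(1))$ and variance $O(\sqrt p)$.

Write $\phi(x_i)=\bar\phi_{y_i}+\xi_i$, and note that ${\rm Var}\langle B,\xi_i\rangle=O(\|B\|_F^2)$ for every $B$. Expand $K$ accordingly. The constant part is $(2p)^{-1/2}J\Theta J^\T+o(\sqrt n)$. The two linear parts have entries of $L^2$ norm $O(p^{-3/4})$, so their Frobenius norms are $O(n^{1/4})$ in $L^2$. There remains the matrix $K^1$ with off-diagonal entries $\langle\xi_i,\xi_j\rangle/(\sqrt2p)$.

Let $Y$ be $K^1$ or $K^1-K^0$, and let $\varsigma$ bound the $L^2$ norms of its entries. By the variance bound, $Y_{ij}$, viewed as an integral kernel in $(z_i,z_j)$, has operator norm $O(1/p)$. Hence, for distinct $i,j,l$, the polynomial $\EE_{z_j}[Y_{ij}Y_{jl}]$ has $L^2$ norm $O(\varsigma/p)$. Expand $\tr Y^6$ over closed walks. If a walk has five distinct vertices, some vertex is visited once and has two distinct neighbours, and we integrate it out. If it has six, we integrate out three non-adjacent vertices. H\"older's inequality and (A1) then give
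\[
\EE\tr Y^6=O\big(n^4\varsigma^6+n^5\varsigma^5/p+n^6\varsigma^3/p^3\big).
\]
For $Y=K^1$ this is $O(n^4)$, and (A1) shows that $\|K\|\le n^{3/4}$ is overwhelming. For $Y=K^1-K^0$ we can take $\varsigma=O(p^{-1/4})$. Indeed, in $L^2$ we have $\|x_i\|^2/p=1+O(p^{-1/2})$ and $x_i^\T x_j-z_i^\T z_j=O(p^{1/4})$, because $\|C_a^{1/2}C_b^{1/2}-I_p\|_F=O(p^{1/4})$. Thus $\EE\tr Y^6=O(n^{11/4})=o(n^3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:post}}

For a labelling $y$ with class sizes $n_a$, put
\[
U\triangleq\frac1{\sqrt{2p}}\sum_{j<i}\Theta_{y_iy_j}K_{ij},\qquad v\triangleq\frac1{2p}\sum_{j<i}\Theta_{y_iy_j}^2=\frac1{4p}\sum_{a,b}n_an_b\Theta_{ab}^2+O(1).
\]
We need two exponential moment bounds with sharp constants.

\begin{lemma}[Exponential moments of $U$]\label{lem:U}
Let the $x_i\sim\cN(m_{y_i},\Sigma_{y_i})$ be independent, with $\|m_a\|=O(1)$, $\|\Sigma_a-I_p\|=o(1)$ and $\|\Sigma_a-I_p\|_F=O(p^{1/4})$. Then
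\[
\log\EE\big[e^{\pm(U-\EE U)}1_\cA\big]\le v/2+o(n).
\]
\end{lemma}

\begin{proof}
We have $U=\sum_i\frac12x_i^\T B_ix_i$, where $B_i=\sB\big((\Theta_{y_iy_j}1_{j<i})_j\big)$ depends only on earlier samples. Let $U'=\sum_i\frac12\langle B_i,\EE\phi(x_i)\rangle$. Integrate $x_n,x_{n-1},\ldots$ in turn, using Lemma~\ref{lem:quad} and \eqref{eq:B1} on $\cA_{i-1}\supset\cA$. For each fixed real $\lambda$, this gives
\[
\log\EE[e^{\lambda(U-U')}1_\cA]\le\lambda^2v/2+o(n).
\]
Next, $U'=\sum_j\frac12x_j^\T B_j'x_j$, where $B'_j=p^{-3/2}\sum_{i>j}\Theta_{y_iy_j}\EE\phi(x_i)$ is deterministic and $\|B_j'\|_F=O(p^{-1/4})$. Since $\EE U'=\EE U$, Lemma~\ref{lem:quad} gives $\log\EE e^{\lambda(U'-\EE U)}=o(n)$. Apply H\"older's inequality, with the exponent of the first factor tending to one.
\end{proof}

\begin{lemma}[Orbital integral]\label{lem:O}
Let $O$ be uniform among the orthogonal matrices that fix $k$ given orthonormal vectors, and let $\Delta_a'=O\Delta_aO^\T$. Set
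\[
{\sf d}\triangleq-\frac12\sum_an_a\log\det(I_p-\Delta_a\Delta'_a),\qquad\rho\triangleq\sqrt n\max_{a,b}|\tr\Delta_a\Delta_b'| .
\]
Then $\log\EE e^{{\sf d}+\lambda\rho}\le v+o(n)$ for every fixed $\lambda\ge0$.
\end{lemma}

\begin{proof}
Replace each $\Delta_a$ by the traceless part of its compression to the orthogonal complement of the fixed vectors. This changes $\Delta_a$ by $O(\eta)$ and $\Delta_a\Delta_b'$ by $O(\eta^2)$ in nuclear norm, so it changes ${\sf d}$ and $\rho$ by $o(n)$. We may thus take $O$ Haar distributed, and we keep the letter $p$ for the dimension. We also condition on $\det O$. This amounts to taking $O\in SO(p)$ after possibly conjugating the second family by a fixed reflection, which affects nothing below.

Call $\xi$ \emph{negligible} if $\log\EE e^{\lambda|\xi|}=o(n)$ for every fixed $\lambda$. Finite sums of negligible variables are negligible. The variable $\tr\Delta_a\Delta_b'$ is centred and $O(\eta p^{1/4})$-Lipschitz in $O$, so $\rho$ is negligible by (A2). By (A2) again,
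\begin{equation}\label{eq:means}
\EE\langle\Delta_a\Delta_a',\Delta_b\Delta_b'\rangle=\Theta_{ab}^2+o(1),\qquad\EE\langle\Delta_a\Delta_a',\Delta_b'\Delta_b\rangle=O(1/p).
\end{equation}
Let $g$ be the Frobenius norm of a linear combination, with bounded coefficients, of the matrices $\Delta_a\Delta_a'$ and $\Delta_a'\Delta_a$. Then $\EE g=O(1)$ and $g$ is $O(\eta^2)$-Lipschitz. Since $\eta\to0$, (A2) shows that $n(g-\EE g)$ and $n(g-\EE g)^2$ are negligible, and hence so is $n(g^2-\EE g^2)$. By polarization, $n$ times each inner product in \eqref{eq:means} differs from its mean by a negligible variable.

Put $f=\frac12\sum_an_a\tr\Delta_a\Delta_a'$. For $A=\Delta_a\Delta_a'$ and $l\ge3$, we have $|\tr A^l|\le\eta^{2(l-2)}\|A\|_F^2$. The series of the logarithm and \eqref{eq:means} therefore show that ${\sf d}-f$ is negligible. By H\"older's inequality, it remains to prove that
\begin{equation}\label{eq:Lam}
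\Lambda(s)\triangleq\log\EE e^{sf}\le s^2v+o(n),\qquad0\le s\le2 .
\end{equation}

We use integration by parts, in the spirit of Stein's method for concentration \cite{Ch07}. For $i<j$, let $\partial_{ij}$ be the derivative along the antisymmetric elementary matrix $\Omega_{ij}$, so that $\partial_{ij}\Delta'_a=[\Omega_{ij},\Delta_a']$. We have $\sum_{i<j}\Omega_{ij}^2=-(p-1)I_p$ and $\sum_{i<j}\Omega_{ij}A\Omega_{ij}=A^\T-(\tr A)I_p$. Hence
\[
\sum_{i<j}\partial_{ij}^2f=-2pf,\qquad\frac1{2p}\sum_{i<j}(\partial_{ij}f)^2=\frac1{4p}\Big\|\sum_an_a[\Delta_a',\Delta_a]\Big\|_F^2=2v+\xi,
\]
where $\xi$ is negligible by \eqref{eq:means}. Let $\EE_s$ be the expectation tilted by $e^{sf}$. Integration by parts gives $\Lambda'(s)=\EE_sf=s(2v+\EE_s\xi)$. Since $\EE f=0$, we have $\Lambda\ge0$, and the entropy inequality gives, for $\lambda>4$,
\[
\lambda\EE_s\xi\le\log\EE e^{\lambda\xi}+s\Lambda'(s)-\Lambda(s)\le o(n)+s\Lambda'(s).
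\]
So $(1-4/\lambda)\Lambda'(s)\le2sv+o(n)$. Integrating and letting $\lambda\to\infty$ proves \eqref{eq:Lam}.
\end{proof}

In the rotated model, write the matrix of means as $V(M^\T M)^{1/2}$, where $V$ is a uniform $k$-frame independent of $y$. Given $V$, the covariances are still rotated uniformly by the stabilizer of $V$. Let $\PP_0$ be the standard Gaussian law on $\RR^{p\times n}$. Let $\PP_1(\cdot|y,V)$ be the law of the data when all $\Delta_a$ are set to zero. Denote by $\ell(y,V)$ and $\ell_1(y,V)$ the log-densities of $\PP(\cdot|y,V)$ and $\PP_1(\cdot|y,V)$ with respect to $\PP_0$. Expanding the explicit function $\ell_1$ in $s_a-1$ gives
\[
\cH=\ell_1+U-v/2+o(n)\quad\text{on }\cA,\ \text{uniformly in }(y,V).
\]
Define $\bar\cH$ to be $\cH$ on $\cA$ and $\ell_1$ outside $\cA$. Both are bounded by a polynomial in $n$ and $\|X\|$, so $\EE\sup|\cH-\bar\cH|=o(1)$. We claim that
\begin{equation}\label{eq:key}
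\log\EE_{\PP_0}e^{\bar\cH(y,V)}\le o(n),\qquad\EE_\PP\big[\ell(y,V)-\bar\cH(y,V)\,\big|\,y,V\big]\le o(n).
\end{equation}
The first bound follows from Lemma~\ref{lem:U}, since $\EE U=O(\sqrt n)$ under $\PP_1$.

For the second, fix $(y,V)$. The density $L=e^{\ell-\ell_1}$ is the average of the Gaussian likelihood ratios $L_O$ over the remaining rotation $O$. Take two independent rotations, and call $\Delta_a$ and $\Delta_a'$ the corresponding shape matrices. A Gaussian integration gives $L_OL_{O'}\PP_1=e^{\sf d}\,\tilde\PP$. Under the probability measure $\tilde\PP$, the samples are independent with unchanged means and with covariances
\[
s_a\big((I_p+\Delta_a)^{-1}+(I_p+\Delta_a')^{-1}-I_p\big)^{-1}=I_p+\Delta_a+\Delta_a'+o(p^{1/4}),
\]
the error being in Frobenius norm. These covariances are also $I_p+o(1)$ in operator norm. Consequently
\[
\tilde\EE U=\frac1{2p^{3/2}}\sum_{j<i}\Theta_{y_iy_j}\big\langle\Delta_{y_i}+\Delta'_{y_i},\Delta_{y_j}+\Delta'_{y_j}\big\rangle+o(n)=2v+O(\rho)+o(n).
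\]
Lemmas~\ref{lem:U} and \ref{lem:O} now yield
\[
\EE_\PP\big[Le^{-U+v/2}1_\cA\big]=\EE_{O,O'}\Big[e^{\sf d}\,\tilde\EE\big[e^{-U+v/2}1_\cA\big]\Big]\le\EE_{O,O'}\,e^{{\sf d}-v+O(\rho)+o(n)}\le e^{o(n)} .
\]
Also $\EE_\PP L=\EE e^{\sf d}\le e^{O(n)}$. Jensen's inequality, applied conditionally on $\cA$ and on $\cA^c$, bounds the second expectation in \eqref{eq:key} by $o(n)+O(n)\PP(\cA^c)+2$. This proves \eqref{eq:key}.

We conclude in a form that allows side information. Let $u=(u_i)$ be obtained by passing the $y_i$ independently through a fixed channel with finitely many outputs. Let $L_u$, $\mathcal Z_u$ and $\bar{\mathcal Z}_u$ be the averages of $e^{\ell}$, $e^\cH$ and $e^{\bar\cH}$ over the law of $(y,V)$ given $u$, with $X$ held fixed. Then $L_u$ is the density of $X$ given $u$. The mean relative entropy of the posterior of $(y,V)$ with respect to the Gibbs measure of $\bar\cH$ is
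\[
\EE[\ell-\bar\cH]+\EE\log(\bar{\mathcal Z}_u/L_u).
\]
This sum is nonnegative. Its first term is at most $o(n)$ by \eqref{eq:key}. Its second term is at most $\log\EE_{\PP_0}\bar{\mathcal Z}_u\le o(n)$. So both terms are $o(n)$, and we may replace $\bar\cH$ by $\cH$. Taking $u$ trivial and marginalizing over $V$ proves Theorem~\ref{th:post}. We have also shown that
\begin{equation}\label{eq:F}
F_n(u)\triangleq\tfrac1n\EE\KL(\PP_{X|u}\|\PP_0)=\tfrac1n\EE\log\mathcal Z_u+o(1).
\end{equation}

\subsection{The limit of the free energy}

In the $k$-dimensional experiment, with side information $u$ about the single label $y$, let
\[
\psi_u(R)\triangleq\EE\log\sum_a{\rm P}(y=a|u)e^{h_a-R_{aa}/2}=\tfrac12\langle R,D\rangle-\mathcal I(R)+I(u;h).
\]
This function is convex, and $2\nabla\psi_u(R)$ is the second moment matrix of the posterior of $y$ given $(h,u)$; see \cite[Section~2]{Re20}. We write $u=\emptyset$ when there is no side information.

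\begin{proposition}[Free energy]\label{prop:F}
$F_n(u)\to\max_{0\preceq Q\preceq D}\cF_u(Q)$, where
\[
\cF_u(Q)\triangleq\psi_u(\cR(Q))+\Phi(Q)-\langle\nabla\Phi(Q),Q\rangle .
\]
If $Q$ maximizes $\cF_\emptyset$, then $\cR(Q)$ solves \eqref{eq:fp}.
\end{proposition}

\begin{proof}
\emph{Step 1: replacement by independent observations.} We exchange one sample at a time, as in the universality arguments of \cite{HL23,MS22}. With independent standard Gaussian noises, let
\begin{equation}\label{eq:G}
\tilde x_i=V\Gamma^{\frac12}e_{y_i}+z_i,\qquad\tilde\zeta_i=\frac{t_{y_i}}{\sqrt2}+g_i,\qquad\tilde K_{ij}=\frac{\Theta_{y_iy_j}}{\sqrt{2p}}+g_{ij}\quad(j<i).
\end{equation}
Condition on $y$, $u$ and the rotation. Let $\mathcal Z^m$ be $\mathcal Z_u$ with the triple $(x_i,\zeta_i,(K_{ij})_{j<i})$ in \eqref{eq:H} replaced by its counterpart \eqref{eq:G} for every $i>m$. In $\mathcal Z^m$, the sample $x_m$ occurs only in the $m$-th triple. Delete the terms containing this triple, and let $\langle\cdot\rangle$ be the resulting Gibbs average over $\omega=(\sigma,V')$. It is independent of both versions of the triple, and
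\[
\log\mathcal Z^m-\log\mathcal Z^{m-1}=\log\langle e^{h_\omega}\rangle-\log\langle e^{\tilde h_\omega}\rangle .
\]
Here $\tilde h$ is a Gaussian process. With $a=\sigma_m$ and $b_\omega=V'\Gamma^{1/2}e_a$, the other process is
\[
h_\omega=b_\omega^\T x_m+\tfrac12x_m^\T\Big(\frac{t_a}{\sqrt p}I_p+\sB\big((\Theta_{a\sigma_j}1_{j<m})_j\big)\Big)x_m-\frac{\sqrt p\,t_a}2 .
\]
Condition also on everything other than the $m$-th triple, and assume $\cA_{m-1}\cap\cB_{m-1}$. By \eqref{eq:B1}, \eqref{eq:B2} and Lemma~\ref{lem:quad}, the finite-dimensional laws of $h$ are asymptotically Gaussian, uniformly in the indices. Their means and covariances are, up to $o(1)$,
\[
b_\omega^\T V\Gamma^{\frac12}e_{y_m}+\frac{t_at_{y_m}}2+\frac1{2p}\sum_{j<m}\Theta_{a\sigma_j}\Theta_{y_my_j},\qquad
b_\omega^\T b_{\omega'}+\frac{t_at_{a'}}2+\frac1{2p}\sum_{j<m}\Theta_{a\sigma_j}\Theta_{a'\sigma'_j}.
\]
These are the means and covariances of $\tilde h$. Moreover $\EE e^{\pm2h_\omega}$ is uniformly bounded.

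Draw $\omega_1,\ldots,\omega_N$ independently from the Gibbs measure. The inequality $|\log x-\log x'|\le|x-x'|(1/x+1/x')$, with the Cauchy--Schwarz and Jensen inequalities, gives
\[
\EE\Big|\log\langle e^{h_\omega}\rangle-\log\frac1N\sum_{l\le N}e^{h_{\omega_l}}\Big|=O(N^{-1/2}),
\]
and likewise for $\tilde h$. For fixed $N$, the two empirical logarithms have the same expectation up to $o(1)$. The complement of $\cA_{m-1}\cap\cB_{m-1}$ contributes $o(1)$, since $h$ is polynomially bounded. Hence $\EE\log\mathcal Z^m-\EE\log\mathcal Z^{m-1}=o(1)$, uniformly in $m$.

Now $\cH$ is exactly the log-likelihood ratio of the model \eqref{eq:G}. By \eqref{eq:F}, $nF_n(u)$ is therefore, up to $o(n)$, the relative entropy of \eqref{eq:G} given $u$ with respect to pure noise.

\emph{Step 2: independent rows.} For two coupled signals $S,S'$ observed in standard Gaussian noise, the corresponding relative entropies differ by at most
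\begin{equation}\label{eq:W}
\|S-S'\|_{L^2}\max(\|S\|_{L^2},\|S'\|_{L^2}).
\end{equation}
Indeed, along the segment $S_\lambda$ from $S$ to $S'$, the derivative of the relative entropy is $\EE\langle S'-S,\hat S_\lambda\rangle$, where $\hat S_\lambda$ is the posterior mean of $S_\lambda$; compare \cite{PW16}. Realize $V$ as the polar factor of a standard Gaussian matrix $G$, so that $\EE\|V-G/\sqrt p\|_F^2\to0$. By \eqref{eq:W}, we may replace $V\Gamma^{1/2}$ by a matrix with independent rows $m_l/\sqrt p$, where $m_l\sim\cN(0,\Gamma)$. We may also truncate the $m_l$ at a large level, at a cost in $F_n$ that vanishes uniformly in $n$ as the level grows.

\emph{Step 3: the variational formula.} Apply (A3) to the ${\sf n}=n+p$ vectors $(e_{y_i},0)$ and $(0,m_l)$ of $\RR^{2k}$, with
\[
A_1=\sqrt{\frac{\sf n}p}\begin{bmatrix}0&I_k\\0&0\end{bmatrix},\qquad A_2=\sqrt{\frac{\sf n}{4p}}\begin{bmatrix}\Theta&0\\0&0\end{bmatrix},\qquad R_0=\begin{bmatrix}\frac12tt^\T&0\\0&0\end{bmatrix}.
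\]
Each $\tilde K_{ij}$ corresponds to two observations of half its strength. The additional diagonal observations change the relative entropy by $o(n)$, by \eqref{eq:W}. In (A3), the off-diagonal blocks of the two matrix variables occur only in their inner product, so both variables can be taken block diagonal. Write the outer one as $\frac n{\sf n}\diag(Q,Q_2)$ and the inner one as $\diag(R,R_2)$. Let $\psi^m(R_2)$ be the relative entropy of $R_2^{1/2}m_1$ plus noise with respect to noise. After multiplication by ${\sf n}/n$, the terms involving $(Q_2,R_2)$ are
\[
\frac pn\psi^m(R_2)-\frac12\Big\langle R_2-\frac npQ,\,Q_2\Big\rangle .
\]
Their max-inf is $\frac pn\psi^m(\frac npQ)$. For the upper bound take $R_2=\frac npQ$. For the lower bound take $Q_2=\frac{2p}n\nabla\psi^m(\frac npQ)$ and use convexity. As the truncation is removed, $\psi^m(R_2)$ tends locally uniformly to $\frac12\tr\Gamma R_2-\frac12\log\det(I_k+\Gamma R_2)$. The matrix $A_2$ contributes $\frac n{8p}\tr(\Theta Q)^2$. We obtain
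\[
F_n(u)\to\max_{0\preceq Q\preceq D}f(Q),\qquad f(Q)\triangleq\Phi(Q)+\inf_{R\succeq0}\big\{\psi_u(\tfrac12tt^\T+R)-\tfrac12\langle R,Q\rangle\big\}.
\]
Choosing $R=2\nabla\Phi(Q)$ shows that $f(Q)\le\cF_u(Q)$. Conversely, let $Q'=2\nabla\psi_u(\cR(Q))$. By convexity of $\psi_u$, the same $R$ attains the infimum defining $f(Q')$, so
\[
f(Q')-\cF_u(Q)=\Phi(Q')-\Phi(Q)-\langle\nabla\Phi(Q),Q'-Q\rangle\ge0 .
\]
The maxima of $f$ and $\cF_u$ thus coincide. At a maximizer of $\cF_u$ the last inequality is an equality. As $\Phi$ is convex and smooth on a neighbourhood of $\{0\preceq Q\preceq D\}$, this forces $\nabla\Phi(Q')=\nabla\Phi(Q)$. For $u=\emptyset$, this is \eqref{eq:fp}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:limit}}

We have $\frac1nI(y;X)=F_n(y)-F_n(\emptyset)$. Since $\psi_y(R)=\frac12\langle R,D\rangle$ and $\Phi$ is convex, $\cF_y$ is maximal at $D$. Moreover $\cF_y(D)-\cF_\emptyset(Q)=\mathcal U(Q)$. This proves (i) and shows that every element of $\cM$ solves \eqref{eq:fp}.

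To pass from information to errors, we differentiate with respect to the amount of side information. This device is used with erasures in \cite{DAM17}, and a related order property appears in \cite{CMX22}. We use all finite channels at once, which identifies the whole law of the posterior marginal.

Let $\nu_{n,\varepsilon}$ be the law of the posterior of $y_1$ given $X$, when each other label is revealed with probability $\varepsilon$. It increases with $\varepsilon$ in the convex order. From any subsequence, extract a further one along which $\nu_{n,\varepsilon}$ converges for every rational $\varepsilon>0$. By monotonicity, these limits converge to some $\nu_+$ as $\varepsilon\downarrow0$.

For a finite channel $\chi$ and a law $\nu$ on probability vectors with mean $c$, put
\[
\cJ_\chi(\nu)\triangleq H(c^\T\chi)-\int H(\pi^\T\chi)\,\nu(d\pi),
\]
where $H$ is the entropy. This is the mutual information between the output of $\chi$ and an observation whose posterior has law $\nu$.

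Take channels $\chi_0,\ldots,\chi_l$, with $\chi_0$ the identity, and positive weights $\vartheta_j$ of sum one. For $s\in[0,1]$, let $u_i$ consist of $j$ and the output $\chi_j(y_i)$ with probability $s\vartheta_j$, and be empty with probability $1-s$. Since $F_n(u)=F_n(\emptyset)+\frac1nI(u;X)$ and the $u_i$ are independent,
\[
\frac d{ds}F_n(u)=\sum_j\vartheta_j\,I\big(\chi_j(y_1);X,u_2,\ldots,u_n\big).
\]
By data processing, the $j$-th information lies between $\cJ_{\chi_j}(\nu_{n,s\vartheta_0})$ and $\cJ_{\chi_j}(\nu_{n,s})$. On the other hand, by Proposition~\ref{prop:F},
\[
F_n(u)\to\max_Q\Big\{\cF_\emptyset(Q)+s\sum_j\vartheta_j\cJ_{\chi_j}(\nu_{\cR(Q)})\Big\}.
\]
Computing the right derivative of the limit at $s=0$ in both ways gives
\[
\sum_j\vartheta_j\cJ_{\chi_j}(\nu_+)=\max_{R\in\cM}\sum_j\vartheta_j\cJ_{\chi_j}(\nu_R).
\]
Letting one weight tend to one shows that $\cJ_\chi(\nu_R)\le\cJ_\chi(\nu_+)$ for all $R\in\cM$ and all $\chi$. The identity then shows that, for each finite family of channels, some $R\in\cM$ gives equality for all of them. As $\cM$ is compact, a single $R_\star\in\cM$ gives equality for every $\chi$.

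Take the binary channel that outputs $1$ with probability $\frac12+\delta d_a$ on input $a$, where $d\in\RR^k$. For small $\delta$,
\[
\log2-H(\pi^\T\chi)=\sum_{l\ge1}\frac{(2\delta\,d^\T\pi)^{2l}}{2l(2l-1)} .
\]
So $\nu_+$ and $\nu_{R_\star}$ have the same moments of even degree. Since $\sum_a\pi_a=1$, all their moments agree, and $\nu_+=\nu_{R_\star}$. The term $l=1$ in the inequality gives $\cQ(R)\preceq\cQ(R_\star)$ for $R\in\cM$. Applying $\cR$ and \eqref{eq:fp} gives $R\preceq R_\star$. This proves (ii), and shows that $\nu_+$ does not depend on the subsequence.

The Bayes error $b_n(\varepsilon)=\int(1-\max_a\pi_a)\,\nu_{n,\varepsilon}(d\pi)$ on an unrevealed label is nonincreasing in $\varepsilon$. Therefore
\begin{equation}\label{eq:bn}
\limsup_nb_n(\varepsilon)\le\cE(R_\star)\quad\text{for all }\varepsilon>0,\qquad\lim_{\varepsilon\downarrow0}\liminf_nb_n(\varepsilon)=\cE(R_\star).
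\end{equation}
For the second statement, note that a failure would give $n_l\to\infty$ with $b_{n_l}(1/l)\le\cE(R_\star)-\delta$, which contradicts $\nu_+=\nu_{R_\star}$ along that subsequence.

To prove (iii), take any procedure and reveal a further independent fraction $\varepsilon$ of the labels. Permute the output so as to fit these labels best. The expected proportion of errors is then at most $\err(\hat y)+o(1)$, with no permutation allowed. It is also at least $(1-2\varepsilon)b_n(2\varepsilon)$ for large $n$. Now use \eqref{eq:bn}.

To prove (iv), let ${\sf k}_n(\varepsilon')$ be the mean relative entropy between the conditional laws of $y_1$ under $\PP$ and under $\GG$, given $X$ and a random fraction $\varepsilon'$ of the other labels. Order the samples by independent uniform variables. The chain rule and Theorem~\ref{th:post} give $\int_0^1{\sf k}_n(\varepsilon')d\varepsilon'\to0$. The procedure draws $\varepsilon'$ uniformly in $[0,\varepsilon]$ and keeps each revealed label with probability $\varepsilon'/\varepsilon$. It outputs the modes of the marginals of $\GG$ conditioned on the kept labels. By Pinsker's inequality its error is at most $\varepsilon^{-1}\int_0^\varepsilon b_n(\varepsilon')d\varepsilon'+o(1)$, and \eqref{eq:bn} concludes. \qed

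\subsection{Proof of Theorem~\ref{th:alg}}

The recursion below imitates the message passing of \cite{LBB16}. Blocks of samples and of coordinates are left out at each level, as in self-avoiding walk estimators \cite{HS17}, so that each step acts on fresh randomness.

Say that a method producing soft labels $\Pi=[\pi_1,\ldots,\pi_n]\in\RR^{k\times n}$ is \emph{calibrated with overlap $Q$} at $(\Gamma,t,\Theta)$ if, for every mixture with these limits,
\[
\tfrac1n\Pi J\to Q,\qquad\tfrac1n\Pi\Pi^\T\to Q,\qquad n^{-1/2}\max_j\|\pi_j\|\to0
\]
in probability. The constant output $\pi_j=c$ is calibrated with overlap $cc^\T$.

\begin{lemma}[One step]\label{lem:step}
Let $N\ge2$ and $\lambda=1-1/N$. Suppose that a method is calibrated with overlap $Q$ at $(\lambda\Gamma,\lambda^{1/2}t,\lambda^{3/2}\Theta)$. With $N^2$ calls to it and polynomial additional work, one obtains soft labels at $(\Gamma,t,\Theta)$ such that the empirical law of the pairs $(y_i,\pi_i)$ converges in probability to the law of $(y,\pi)$ at $R=\cR(\lambda Q)$. In particular, they are calibrated with overlap $\cQ(R)$.
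\end{lemma}

\begin{proof}
Apply a Haar rotation to the data. Split the samples into $N$ nearly equal blocks, and the coordinates likewise. By (A2), the data deprived of one block of each kind satisfy Assumption~\ref{ass} in probability, with the same $c_0$ and with limits $(\lambda\Gamma,\lambda^{1/2}t,\lambda^{3/2}\Theta)$. Indeed, if $P$ projects on the remaining coordinates, then $M^\T PM\to\lambda\Gamma$, $\tr P\Delta_a=o_P(\sqrt p)$ and $\tr P\Delta_aP\Delta_b=\lambda^2\tr\Delta_a\Delta_b+o_P(\sqrt p)$.

Fix a block $S$ of samples. We build a classifier from the other samples. For each block $F$ of coordinates, run the given method without $S$ and $F$, and call its output $\Pi^F$. Let $X_F$ be the submatrix with rows in $F$ and columns outside $S$, and restrict $J$ to these samples. Put $\bar Q=\lambda Q$ and $A=(c_0I_k+\Gamma\bar Q)^{-1}\Gamma=A^\T$. Define $\hat M\in\RR^{p\times k}$ by its blocks of rows
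\[
\hat M_F=\tfrac1nX_F(\Pi^F)^\T A .
\]
Since $\|C_a-I_p\|\to0$, Gaussian regression on the coordinates outside $F$ gives $X_F=M_FJ^\T+G+o_P(\sqrt n)$ in operator norm. Here $G$ is standard Gaussian and independent of those coordinates and of the labels, hence of $\Pi^F$. The matrix $\frac1nG(\Pi^F)^\T$ has Gram matrix tending to $c_0\bar Q/N$, and its product with $M_F^\T$ tends to zero. Summing over $F$, we get
\[
\hat M^\T M\to A\bar Q\Gamma,\qquad\hat M^\T\hat M\to A(\bar Q\Gamma\bar Q+c_0\bar Q)A=A\bar Q\Gamma .
\]
Take any one of the $\Pi^F$, with columns $\pi_j$, and set $B_a=\sB\big(((\Theta\pi_j)_a1_{j\notin S})_j\big)$. For $i\in S$, let
\[
h_a(x_i)=x_i^\T\hat Me_a+\frac{t_a\zeta_i}{\sqrt2}+\frac12x_i^\T B_ax_i .
\]
The samples in $S$ are independent of the classifier. By Lemma~\ref{lem:quad}, \eqref{eq:B1} and \eqref{eq:B2}, the conditional law of $h(x_i)$ in class $b$ tends to $\cN(Re_b,R)$, where
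\[
R=A\bar Q\Gamma+\tfrac12tt^\T+\tfrac1{2c_0}\Theta\bar Q\Theta=\cR(\bar Q).
\]
Output the probability vector proportional to $(c_ae^{h_a(x_i)-R_{aa}/2})_a$. The law of large numbers in each block $S$ completes the proof.
\end{proof}

Apply the lemma recursively to a fixed depth, starting from the constant output. As $N\to\infty$, the resulting matrix $R$ tends to the corresponding iterate of $R\mapsto\cR(\cQ(R))$. For large depth and then large $N$, it is as close to $R_{\rm alg}$ as desired. Finally, draw $\hat y_i=a$ with probability proportional to $(\pi_i)_a^\kappa$, for a large fixed $\kappa$. This rule is continuous in $\pi_i$, and its limiting error tends to $\cE(R)$ as $\kappa\to\infty$. The number of calls does not depend on $n$. The last claim of the theorem follows from Theorem~\ref{th:limit}(ii) and (iii). \qed

\subsection{Proof of Theorem~\ref{th:spec}}

Let $\cK^0$ be the matrix $\cK$ computed from $Z$. Put $\bar y=y/\sqrt n$, $\hat v=\frac{\alpha\sqrt n}pZ^\T\mu_1$ and $\kappa_0=(\alpha\gamma+\beta^2)/c_0$. By Lemma~\ref{lem:K},
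\begin{equation}\label{eq:spike}
\cK=\cK^0+\kappa_0\bar y\bar y^\T+\bar y\hat v^\T+\hat v\bar y^\T+o_P(1)
\end{equation}
in operator norm. We follow the determinant method of \cite{BN11}.

The matrix $\cK^0$ differs by $o_P(1)$ from the corrected kernel matrix in (A4). Indeed, $\|z_i\|^2\|z_j\|^2/p^2=(1+\tilde v_i/\sqrt p)(1+\tilde v_j/\sqrt p)$ in the notation used there, and the product term and the diagonal terms vanish in norm. Hence $\|\cK^0\|$ tends to the right edge of a law whose Stieltjes transform $g(z)$ inverts
\[
z(g)=\frac1g+\varrho(g)-\alpha+\frac{\beta^2g}{c_0},\qquad\text{with}\qquad g^2z'(g)=-1+\frac{g^2(\beta^2+\varrho(g)^2)}{c_0}.
\]
The function $g(\beta^2+\gamma\varrho(g))$ increases on $[0,1]$ from $0$ to $\beta^2+\gamma^2>c_0$, because $\varrho(1)=\gamma$. It therefore equals $c_0$ at a unique $g_\star\in(0,1)$. For $0<g\le g_\star$,
\[
g^2(\beta^2+\varrho(g)^2)<g(\beta^2+\gamma\varrho(g))\le c_0,
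\]
so $z'<0$ on $(0,g_\star]$. The Stieltjes transform thus extends analytically along the real axis beyond $z_\star=z(g_\star)$, and $z_\star$ lies strictly to the right of the edge.

For $z$ to the right of the edge, let $G=(zI_n-\cK^0)^{-1}$ and $g=g(z)$. The limit of $\frac1n\log\det(zI_n-\cK^0)$ is
\[
zg-1-\log g+c_0\log(1-\alpha g/c_0)+\alpha g-\frac{\beta^2g^2}{2c_0}.
\]
To see this, note that the expression is stationary in $g$, has derivative $g$ in $z$, and is $\log z+o(1)$ at infinity. The log-determinant is concave in $\alpha$. So, when $\alpha>0$, we may differentiate the limit in $\alpha$, which gives $\frac1{np}\tr GZ^\T Z\to g/(1-\alpha g/c_0)$.

The labels are independent uniform signs, independent of $Z$. Also, given $Z^\T Z$, which determines $\cK^0$, we may treat $\mu_1$ as uniform on its sphere. Hence
\[
\bar y^\T G\bar y\to g,\qquad\bar y^\T G\hat v\to0,\qquad\hat v^\T G\hat v\to m(g)\triangleq\frac{\alpha\gamma g\varrho(g)}{c_0^2}.
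\]
The determinant equation for the outliers of \eqref{eq:spike} has limit $1-g(\kappa_0+m(g))=0$. Since $\kappa_0+m(g)=(\beta^2+\gamma\varrho(g))/c_0$, its left side changes sign at $z_\star$. The perturbation has at most one positive eigenvalue. So exactly one eigenvalue separates to the right of the edge, and it tends to $z_\star$.

Now take $z=z_\star$. The eigenvector equation reads
\[
\hat u=(\kappa_0\bar y^\T\hat u+\hat v^\T\hat u)G\bar y+(\bar y^\T\hat u)G\hat v+o_P(1).
\]
Multiplying by $\hat v^\T$ and substituting back gives
\begin{equation}\label{eq:u}
\hat v^\T\hat u=m(g_\star)\,\bar y^\T\hat u+o_P(1),\qquad\hat u=(\bar y^\T\hat u)\,G(\bar y/g_\star+\hat v)+o_P(1).
\end{equation}
Differentiating the limits above in $z$ gives $\bar y^\T G^2\bar y\to-1/z'$ and $\hat v^\T G^2\hat v\to-m'/z'$, where $m'=\gamma\varrho^2/c_0^2$. Also $\bar y^\T G^2\hat v\to0$. The condition $\|\hat u\|=1$ then yields $(\bar y^\T\hat u)^2\to-z'/(g_\star^{-2}+m')=q_0$. \qed

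\medskip

We record a consequence. Given $Z^\T Z$, the projections of $G\bar y$ and $G\hat v$ on a fixed unit vector are sub-Gaussian with variance $O(1/n)$. By \eqref{eq:u},
\begin{equation}\label{eq:deloc}
\|\hat u\|_\infty=o_P(1),\qquad1_n^\T\hat u=o_P(\sqrt n).
\end{equation}

\subsection{Proof of Theorem~\ref{th:two}}

Here $\cR(Q)=r({\sf e}^\T Q{\sf e})\,{\sf ee}^\T$. For $R=r\,{\sf ee}^\T$, we have $\cE(R)={\rm P}(\xi>\sqrt r)$ and
\[
{\sf e}^\T\cQ(R){\sf e}=\Upsilon(r)\triangleq\EE\tanh(r+\sqrt r\xi).
\]
By \eqref{eq:fp}, $R_\star=r(q)\,{\sf ee}^\T$ for some fixed point $q\le q_\star$ of $\Upsilon\circ r$. The lower bound therefore follows from Theorem~\ref{th:limit}(iii).

The function $\Upsilon$ is increasing and strictly concave, with $\Upsilon(0)=0$ and $\Upsilon'(0)=1$ \cite{DAM17}. The function $r$ is nondecreasing and concave, with $r'(0)=(\gamma^2+\theta^2/2)/c_0$. If $t_0\ne0$, the fixed point is unique and positive, and Theorem~\ref{th:alg} applies. If $t_0=0$ and $r'(0)\le1$, then $q_\star=0$ and a random guess is optimal. In the remaining case, $t_0=0$ and $r'(0)>1$, the only fixed points are $0$ and $q_\star>0$. The iterates of $\Upsilon\circ r$ from any positive value then converge to $q_\star$.

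In this case we run the recursion of Lemma~\ref{lem:step} with a spectral method at its leaves. For fixed depth and large $N$, the leaves are above the threshold of Theorem~\ref{th:spec}. At a leaf, using the parameters and the sample size of that leaf, output
\[
\pi_j=\tfrac12\big(1_2+\sqrt{q_0n}\,\hat u_j\,{\sf e}\big).
\]
Suppose first that an oracle chooses each sign so that $y^\T\hat u\ge0$. By Theorem~\ref{th:spec} and \eqref{eq:deloc}, this output is calibrated, with ${\sf e}^\T Q{\sf e}=q_0>0$. The proof of Lemma~\ref{lem:step} allows the given method to use the labels of its own samples, so it still applies. For large depth and then large $N$, the error is within $\delta$ of ${\rm P}(\xi>\sqrt{r(q_\star)})$.

It remains to dispense with the oracle. Since $t=0$, reversing all the signs only exchanges the two output labels. So it is enough to find the relative signs of the finitely many leaves. Set aside $\lfloor\sqrt n\rfloor$ samples at the start, and label them arbitrarily at the end. At leaf $l$, with that leaf's data and coordinates, form
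\[
b_l=n^{-1/2}X\hat u,\qquad B_l=\sB(\sqrt n\,\hat u),\qquad h_l(x)=b_l^\T x+\tfrac12x^\T B_lx,
\]
and regard $h_l$ as a function on the original space $\RR^p$. By Lemma~\ref{lem:K}, \eqref{eq:B2} and \eqref{eq:u}, the mean of $h_l$ on a fresh sample with label $\pm1$ is $\pm r_l+o_P(1)$, where
\[
r_l=\Big(\gamma+\frac{\gamma g_\star\varrho(g_\star)}{c_0}+\frac\theta{2c_0}\Big)\bar y^\T\hat u
\]
in the parameters of the leaf. The factor in parentheses is positive, and $|\bar y^\T\hat u|\to\sqrt{q_0}$. By Lemma~\ref{lem:quad}, \eqref{eq:B1} and \eqref{eq:deloc}, the average of $h_lh_{l'}$ over the samples set aside is
\[
r_lr_{l'}+b_l^\T b_{l'}+\tfrac12\langle B_l,B_{l'}\rangle+o_P(1).
\]
The two middle terms can be computed from the data. Subtracting them reveals the sign of $r_lr_{l'}$ with probability tending to one. The resulting procedure thus agrees with the oracle procedure, up to a global exchange of labels, with probability tending to one. \qed

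\appendix
\section*{Appendix: external results}

\noindent{\bf (A1) Gaussian polynomials} \cite[Chapters~5 and 6]{Ja97}. For polynomials $F$ of bounded degree in Gaussian variables, all norms $L^q$, $1\le q<\infty$, are equivalent, with constants independent of the dimension. For each $\delta>0$, the event $|F|\le n^\delta\|F\|_{L^2}$ is overwhelming.

\medskip

\noindent{\bf (A2) Haar measure} \cite{Me19}. Let $O$ be uniform on $SO(p)$, $p\ge5$. If $g$ is $\ell$-Lipschitz for $\|\cdot\|_F$, then ${\rm P}(|g-\EE g|>s)\le2e^{-\kappa ps^2/\ell^2}$, with $\kappa>0$ universal. If $A,B$ are symmetric and traceless, $A'=OAO^\T$ and $B'=OBO^\T$, then $\EE A'=0$ and
\[
\EE A'_{ij}B'_{lm}=\frac{\tr AB}{(p-1)(p+2)}\Big(\delta_{il}\delta_{jm}+\delta_{im}\delta_{jl}-\frac2p\delta_{ij}\delta_{lm}\Big).
\]

\medskip

\noindent{\bf (A3) Matrix tensor product model} \cite[Theorem~1]{Re20}, written for relative entropies. Let $(\xi_i,u_i)$, $i\le{\sf n}$, be independent pairs, with $\xi_i$ uniformly bounded vectors of fixed dimension. Let $A_1,A_2$ and $R_0\succeq0$ be bounded matrices. Observe all $R_0^{1/2}\xi_i$ and all ${\sf n}^{-1/2}\xi_i^\T A_l\xi_j$, for $i,j\le{\sf n}$ and $l=1,2$, in independent standard Gaussian noise. The relative entropy of the observations given $u$ with respect to pure noise, divided by ${\sf n}$, is within $O({\sf n}^{-1/5})$ of
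\[
\max_{0\preceq Q\preceq\frac1{\sf n}\sum_i\EE\xi_i\xi_i^\T}\ \inf_{R\succeq0}\Big\{\frac1{\sf n}\sum_i\psi_i(R_0+R)-\frac12\langle R,Q\rangle+\frac12\sum_l\tr A_lQA_l^\T Q\Big\}.
\]
Here $\psi_i(R)$ is the same relative entropy for the single observation of $R^{1/2}\xi_i$ given $u_i$.

\medskip

\noindent{\bf (A4) Null kernel matrices} \cite{CS13}, \cite[Theorems~1.1 and 1.7, Proposition~1.3, Section~2]{FM19}. Let $Z\in\RR^{p\times n}$ be standard Gaussian, $p/n\to c_0$, and $f(x)=\alpha x+\beta(x^2-1)/\sqrt2$ with $\alpha\ge0$. Consider the matrix with zero diagonal and off-diagonal entries $p^{-1/2}f(z_i^\T z_j/\sqrt p)$. Subtract $\frac\beta{\sqrt2p}(\tilde v1_n^\T+1_n\tilde v^\T)$, where $\tilde v_i=(\|z_i\|^2-p)/\sqrt p$. Almost surely, the spectral measure of the result converges to the law with $R$-transform $\frac\alpha{1-\alpha g/c_0}-\alpha+\beta^2g/c_0$, and its norm converges to the right edge of that law.

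\begin{thebibliography}{DSMM18}

\bibitem[BMV18]{BMV18} Banks, J., Moore, C., Vershynin, R., Verzelen, N., Xu, J., 2018. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. IEEE Trans. Inform. Theory 64, 4872--4894.

\bibitem[BN11]{BN11} Benaych-Georges, F., Nadakuditi, R.~R., 2011. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. Adv. Math. 227.

\bibitem[C07]{Ch07} Chatterjee, S., 2007. Stein's method for concentration inequalities. Probab. Theory Related Fields 138.

\bibitem[CMX21]{CMX22} Chen, H.-B., Mourrat, J.-C., Xia, J., 2021. Statistical inference of finite-rank tensors. arXiv:2104.05360.

\bibitem[CS13]{CS13} Cheng, X., Singer, A., 2013. The spectrum of random inner-product kernel matrices. Random Matrices Theory Appl. 2.

\bibitem[CB16]{CB16} Couillet, R., Benaych-Georges, F., 2016. Kernel spectral clustering of large dimensional data. Electron. J. Stat. 10. arXiv:1510.03547.

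\bibitem[DDW21]{DDW21} Davis, D., D\'iaz, M., Wang, K., 2021. Clustering a mixture of Gaussians with unknown covariance. arXiv:2110.01602.

\bibitem[DAM17]{DAM17} Deshpande, Y., Abbe, E., Montanari, A., 2017. Asymptotic mutual information for the balanced binary stochastic block model. Inf. Inference 6.

\bibitem[DSMM18]{DSMM18} Deshpande, Y., Sen, S., Montanari, A., Mossel, E., 2018. Contextual stochastic block models. Advances in Neural Information Processing Systems 31.

\bibitem[FM19]{FM19} Fan, Z., Montanari, A., 2019. The spectral norm of random inner-product kernel matrices. Probab. Theory Related Fields 173. Numbering as in arXiv:1507.05343.

\bibitem[HS17]{HS17} Hopkins, S.~B., Steurer, D., 2017. Efficient Bayesian estimation from few samples: community detection and related problems. FOCS.

\bibitem[HL23]{HL23} Hu, H., Lu, Y.~M., 2023. Universality laws for high-dimensional learning with random features. IEEE Trans. Inform. Theory 69.

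\bibitem[J97]{Ja97} Janson, S., 1997. Gaussian Hilbert Spaces. Cambridge University Press.

\bibitem[KC23]{KC23} Kammoun, A., Couillet, R., 2023. Covariance discriminative power of kernel clustering methods. Electron. J. Stat. 17.

\bibitem[LM19]{LM19} Lelarge, M., Miolane, L., 2019. Asymptotic Bayes risk for Gaussian mixture in a semi-supervised setting. arXiv:1907.03792.

\bibitem[LBB16]{LBB16} Lesieur, T., De Bacco, C., Banks, J., Krzakala, F., Moore, C., Zdeborov\'a, L., 2016. Phase transitions and optimal algorithms in high-dimensional Gaussian mixture clustering. arXiv:1610.02918.

\bibitem[LC19]{LC19} Liao, Z., Couillet, R., 2019. Inner-product kernels are asymptotically equivalent to binary discrete kernels. arXiv:1909.06788.

\bibitem[LCM21]{LCM21} Liao, Z., Couillet, R., Mahoney, M.~W., 2021. Sparse quantized spectral clustering. ICLR.

\bibitem[Me19]{Me19} Meckes, E., 2019. The Random Matrix Theory of the Classical Compact Groups. Cambridge University Press.

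\bibitem[Mi17]{Mi17} Miolane, L., 2017. Fundamental limits of low-rank matrix estimation: the non-symmetric case. arXiv:1702.00473.

\bibitem[MS22]{MS22} Montanari, A., Saeed, B., 2022. Universality of empirical risk minimization. COLT.

\bibitem[PW16]{PW16} Polyanskiy, Y., Wu, Y., 2016. Wasserstein continuity of entropy and outer bounds for interference channels. IEEE Trans. Inform. Theory 62.

\bibitem[R20]{Re20} Reeves, G., 2020. Information-theoretic limits for the matrix tensor product. IEEE J. Sel. Areas Inf. Theory 1. Numbering as in arXiv:2005.11273.

\bibitem[TKC18]{TKC18} Tiomoko Ali, H., Kammoun, A., Couillet, R., 2018. Random matrix-improved kernels for large dimensional spectral clustering. IEEE Statistical Signal Processing Workshop.

\bibitem[VG19]{VG20} Vankadara, L.~C., Ghoshdastidar, D., 2019. On the optimality of kernels for high-dimensional clustering. arXiv:1912.00458.

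\bibitem[YSL26]{YSL26} Yang, X., Sen, S., Lu, Y.~M., 2026. Sharp spectral thresholds for multi-view spiked Wigner models. arXiv:2605.19894.

\end{thebibliography}
\end{document}
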